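\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\AT}{AT}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Augmented triangles and Alon-Tarsi number of locally planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that planar graphs have Alon-Tarsi number at most 5, and Kozik and Podkanowicz reproved this using graph polynomials with augmented edges.
We show that the same bound holds for every graph embedded in a surface of Euler genus $g$ with edge-width at least a suitable constant times $\log(g+1)$.
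The logarithmic order is best possible.
We also show that every graph of Euler genus $g$ has Alon-Tarsi number at most 5 after deleting $O(g)$ vertices.
Both results follow from a linear isoperimetric inequality for the Alon-Tarsi method, which we obtain by augmenting triangles as well as edges.
\end{abstract}

\maketitle

\section{Introduction}
Planar graphs are 5-choosable by a theorem of Thomassen \cite{Tho94}, and examples of Voigt \cite{Voigt} show that four colors do not suffice.
The Alon-Tarsi number $\AT(G)$ is an algebraic upper bound for the choice number \cite{AT} and even for the online choice number \cite{Schauz}.
Zhu strengthened Thomassen's theorem as follows.

\begin{thm}[\cite{Zhu}]\label{thm:zhu}
Every planar graph $G$ satisfies $\AT(G)\le 5$.
\end{thm}

Other proofs were given by Gu and Zhu \cite{GZ} and by Kozik and Podkanowicz \cite{KP}.
We study how far this bound extends beyond the plane.
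The \emph{edge-width} of a graph embedded in a surface is the length of its shortest noncontractible cycle, or $\infty$ if there is none.
On any fixed surface, graphs of sufficiently large edge-width are 5-colorable \cite{Tho93}, 5-choosable \cite{DKM} and online 5-choosable \cite{HZ}.
Han, Wang, Wu, Zhou and Zhu \cite{HWWZZ} proved that they are weakly 4-degenerate, which implies $\AT(G)\le5$ (see \cite{ZZZ,DS}).
Their theorem provides some threshold for each surface.
The optimal order of the threshold, logarithmic in the genus, was obtained by Postle and Thomas \cite{PThyp} for list coloring and by Postle and Smith-Roberge \cite{PS} for correspondence coloring.
Neither of these two results bounds the Alon-Tarsi number or the online choice number.
Our main result gives the optimal order for both parameters.

\begin{thm}\label{thm:main}
Let $G$ be embedded in a surface of Euler genus $g\ge1$ with edge-width at least $480\log_2 g+12004$. Then $\AT(G)\le5$.
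In particular, $G$ is online 5-choosable.
\end{thm}

The number 5 cannot be lowered, because of planar graphs.
The logarithm cannot be replaced by a function of smaller order either.
Indeed, there are arbitrarily large $n$-vertex graphs with chromatic number at least 6 and girth $\Omega(\log n)$ \cite{LPS}, and their Euler genus is at most $n^2$.

If the edge-width only exceeds an absolute constant, then all obstructions are small.

\begin{thm}\label{thm:small}
Let $G$ be embedded in a surface of Euler genus $g$ with edge-width at least $12002$.
Then $\AT(G)\le 5$ if and only if every subgraph of $G$ with at most $2^{25}g$ vertices has Alon-Tarsi number at most 5.
\end{thm}

The last result needs no assumption on the edge-width.
Its counterpart for choosability is due to Kawarabayashi and Thomassen \cite{KT}.
The union of $g$ disjoint copies of $K_6$ shows that the linear order is optimal.

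\begin{thm}\label{thm:delete}
Every graph $G$ of Euler genus $g$ has a set $X$ of at most $2^{26}g$ vertices such that $\AT(G-X)\le5$.
\end{thm}

All three theorems rest on an Alon-Tarsi version of the linear bound of Postle and Thomas \cite{PTdisk} for critical graphs in a disk.
We borrow from \cite{PTdisk} the form of the induction, in which an edge count is corrected by small multiples of the numbers of vertices and of boundary vertices.
The reductions in \cite{PTdisk} choose colors from the lists, so they are not available for polynomials.
We replace them with a reduction that extends the augmented edges of \cite{KP} to triangles.

Section \ref{sec:prelim} collects the algebraic tools.
The bound in the disk is proved in Section \ref{sec:disk}, and the three theorems are derived from it in Section \ref{sec:surf}.
Section \ref{sec:final} describes what remains open.
We have not tried to optimize the constants.

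\section{Preliminaries}\label{sec:prelim}

\subsection{Alon-Tarsi method}
All graphs are finite and simple. For a graph $G=(V,E)$ with linearly ordered vertices, let
\[
   f_G=\prod_{uv\in E,\ u<v}(x_u-x_v).
\]
A monomial \emph{occurs} in a polynomial if its coefficient is nonzero.

\begin{defn}
A \emph{pair} is $P=(G,\ell)$, where $\ell\colon V\to\mathbb Z$. We call $\ell(v)$ the \emph{capacity} of $v$.
A monomial is \emph{admissible} if its degree in $x_v$ is smaller than $\ell(v)$ for every $v$.
The pair is \emph{feasible} if an admissible monomial occurs in $f_G$.
\end{defn}

Thus $\AT(G)$ is the least $k$ for which $(G,k)$ is feasible. The pair with no vertices is feasible.
Every monomial occurring in a multiple of $f_G$ is divisible by a monomial occurring in $f_G$.
Hence $P$ is feasible as soon as an admissible monomial occurs in some multiple of $f_G$.
In particular, feasibility is preserved by passing to subgraphs and by increasing capacities.

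For $Y\subseteq V$ we write
\[
  \ell_Y(v)=\ell(v)-|N(v)\cap Y|,\qquad P[Y]=(G[Y],\ell),\qquad P/Y=(G-Y,\ell_Y).
\]
One may think of $P/Y$ as what is left after coloring $Y$.

\begin{fact}\label{fact:glue}
If $P[Y]$ and $P/Y$ are feasible, then so is $P$.
\end{fact}
\begin{proof}
The terms of $f_G$ of the lowest total degree in the variables of $Y$ add up to
\[
  \pm f_{G[Y]}\cdot f_{G-Y}\cdot\prod_{v\notin Y}x_v^{|N(v)\cap Y|}.
\]
The first two factors have no common variable, so an admissible monomial occurs in this product.
\end{proof}

Taking $Y=V\setminus\{v\}$, we see that a vertex $v$ with $\deg(v)<\ell(v)$ can be deleted, with no change of the other capacities, without affecting feasibility.

We use Theorem \ref{thm:zhu} in the stronger form in which it is proved in \cite{Zhu}.
Vertices and edges incident with the outer face of a plane graph are called \emph{outer}.

\begin{thm}[\cite{Zhu}]\label{thm:zhu2}
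Let $uv$ be an outer edge of a plane graph $G$.
Then some monomial occurring in $f_{G-uv}$ has degree 0 in $x_u$ and $x_v$, degree at most 2 in the variables of the other outer vertices, and degree at most 4 in all variables.
\end{thm}

Set $x_u=x_v=0$. We get that $(G,\ell)/\{u,v\}$ is feasible whenever $\ell\ge3$ on the outer vertices other than $u,v$ and $\ell\ge5$ on the vertices that are not outer.
If also $\ell(u),\ell(v)\ge3$, then $(G,\ell)$ itself is feasible by Fact \ref{fact:glue}.

\subsection{Extension to augmented triangles}
Kozik and Podkanowicz \cite{KP} augment an edge by replacing its factor $x_z-x_u$ with the multiple $x_z^k-x_u^k$.
The case $|Q|=1$ of the next lemma comes from this idea, and it corresponds to the arc-deletion operation of \cite{ZZZ}.
The case $|Q|=2$ removes a second edge at no extra cost.

\begin{lem}\label{lem:aug}
Let $(G,\ell)$ be a pair and let $z$ be a vertex. Let $Q$ consist of one neighbor of $z$, or of two adjacent neighbors of $z$.
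Let $k$ be a positive integer with $\ell(u)\le k$ for all $u\in Q$.
Obtain $(G',\ell')$ by deleting the edges between $z$ and $Q$ and decreasing the capacity of $z$ by $k$.
If $(G',\ell')$ is feasible, then so is $(G,\ell)$.
\end{lem}
\begin{proof}
If $Q=\{u\}$, then $x_z-x_u$ divides $x_z^k-x_u^k$.
If $Q=\{u,v\}$, then $(x_u-x_v)(x_z-x_u)(x_z-x_v)$ divides
\[
   x_z^k(x_u-x_v)+x_u^k(x_v-x_z)+x_v^k(x_z-x_u),
\]
since this polynomial vanishes whenever two of the variables are equal.
In both cases $f_G$ has a multiple of the form
\[
   x_z^k f_{G'}+\sum_{u\in Q}x_u^k h_u
\]
for some polynomials $h_u$.
Let $m$ be a monomial that occurs in $f_{G'}$ and is admissible for $\ell'$.
Then $x_z^km$ is admissible for $\ell$ and is not divisible by $x_u^k$ for any $u\in Q$.
So it occurs in this multiple.
\end{proof}

We call this operation \emph{detaching $z$ from $Q$ at cost $k$}.

\subsection{Irreducible pairs}
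The following notion is modelled on deletable subgraphs in list coloring (see \cite{Pos}).

\begin{defn}
A set $X\subseteq V$ is \emph{removable} in $P$ if $P/(V\setminus X)$ is feasible.
The pair $P$ is \emph{irreducible} if $V\ne\emptyset$ and no nonempty set is removable.
\end{defn}

An irreducible pair $P$ is not feasible, and it satisfies $\deg(v)\ge\ell(v)$ for every $v$.
It stays irreducible when edges are added.
For every $Y\subsetneq V$ the pair $P/Y$ is irreducible. In particular, so is every component of $P$.

\begin{fact}\label{fact:core}
If $P$ is not feasible, then there is $K\subseteq V$ such that $P[K]$ is irreducible and $P/K$ is feasible.
\end{fact}
\begin{proof}
Take a minimal $K$ for which $P/K$ is feasible. Then $K\neq\emptyset$.
If $X\subseteq K$ is removable in $P[K]$, then $P/(K\setminus X)$ is feasible by Fact \ref{fact:glue} applied to the set $X$.
Hence $X=\emptyset$.
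\end{proof}

\subsubsection{Patches}
A vertex is \emph{deficient} if its capacity is smaller than 5.

\begin{defn}
A \emph{patch} is a pair $(G,\ell)$ in which $G$ is a nonempty plane graph, $\ell\le5$, and every deficient vertex is outer.
The patch and its graph are \emph{triangulated} if the boundary of every bounded face is a triangle.
A set $Y\subseteq V$ is \emph{anchored} if every component of $G[Y]$ contains an outer vertex of $G$.
\end{defn}

A patch need not be connected. The components of a triangulated patch are triangulated patches.
If $Y\subsetneq V$ is anchored, then $Y$ and all faces incident with $Y$ lie in the outer face of $G-Y$.
Consequently, if $P$ is a (triangulated) patch, then so is $P/Y$.
By Theorem \ref{thm:zhu2},
\begin{equation}\label{eq:two}
   \text{every irreducible patch has a vertex of capacity at most 2.}
\end{equation}

\subsubsection{Warm-up example}
Define
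\[
   d(P)=|E|+\sum_{v\in V}(2-\ell(v)),
\]
and write $d(Y)=d(P[Y])$ for $Y\subseteq V$. This is the \emph{deficiency} of \cite{PTdisk}, expressed through capacities. For $v\notin Y$ we have
\begin{equation}\label{eq:add}
   d(P)=d(Y)+d(P/Y),\qquad d(Y\cup\{v\})=d(Y)+2-\ell_Y(v).
\end{equation}
The next lemma shows how these notions are used.

\begin{lem}\label{lem:warm}
Let $P=(G,\ell)$ be an irreducible patch.
\begin{enumerate}
\item No vertex lies inside a triangle of $G$.
\item We have $d(P)\ge2$. If $|V|\ge2$, then $d(P)\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be the set of vertices inside a triangle $uvw$. They all have capacity 5.
In $G[X\cup\{u,v\}]$, the edge $uv$ and all neighbors of $w$ are outer.
Theorem \ref{thm:zhu2}, applied to this graph with capacities $\ell_{\{w\}}$, shows that $X$ is removable. So $X=\emptyset$.

For $|V|\le2$, the second statement follows from $\ell(v)\le\deg(v)$.
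For $|V|\ge3$, take a vertex $v$ with $\ell(v)\le2$.
Then $P/\{v\}$ is an irreducible patch, and $d(P)\ge d(P/\{v\})\ge3$ by \eqref{eq:add} and induction.
\end{proof}

\section{A linear bound in the disk}\label{sec:disk}

Let $b(P)$ be the number of deficient vertices of $P$, and put
\[
   \sigma(P)=d(P)-\frac{|V|}{80}-\frac{b(P)}{20}.
\]
This quantity is additive over components, and $\sigma(P)\ge d(P)-|V|/16$.
By Lemma \ref{lem:warm}, an irreducible patch with one vertex has $\sigma\ge 31/16$.
The main ingredient of the paper is the following bound.

\begin{prop}\label{prop:main}
Every irreducible triangulated patch $P$ with at least two vertices satisfies $\sigma(P)\ge5/2$.
\end{prop}

\begin{proof}
Let $P=(G,\ell)$ be a counterexample with the fewest vertices.
Lemma \ref{lem:warm} gives $|V|\ge9$.
The graph $G$ is connected, since every proper component would contribute at least $31/16$ to $\sigma(P)$.
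For $Y\subseteq V$, let $\nu(Y)$ be the number of vertices outside $Y$ that have capacity 5 and a neighbor in $Y$.

\begin{claim}\label{cl:small}
Let $Y$ be anchored, with $1\le|Y|\le6$. Then:
\begin{enumerate}
\item[(a)] $d(Y)\le0$;
\item[(b)] if $d(Y)\ge-1$, then $G-Y$ is connected;
\item[(c)] if $d(Y)=0$ and $|Y|\le4$, then $\nu(Y)\le|Y|$.
\end{enumerate}
\end{claim}
\begin{proof}
The pair $P/Y$ is a smaller irreducible triangulated patch with at least three vertices, so $\sigma(P/Y)\ge 5/2$.
If it is disconnected, then it has a component with at least two vertices or it has at least three components. In either case $\sigma(P/Y)\ge5/2+31/16$.
Since $b(P/Y)\ge b(P)-|Y|+\nu(Y)$, equation \eqref{eq:add} gives
\[
   \frac52>\sigma(P)\ge\sigma(P/Y)+d(Y)-\frac{|Y|}{16}+\frac{\nu(Y)}{20}.
\]
Now (a) and (b) follow from $|Y|/16\le3/8$.
Statement (c) follows since $(|Y|+1)/20\ge|Y|/16$ for $|Y|\le4$.
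\end{proof}

Call a set $Z$ \emph{tight} if it is anchored, $|Z|\le4$ and $d(Z)=0$. The empty set is tight.

\begin{claim}\label{cl:link}
Let $Z$ be tight and let $v\notin Z$. Then $\ell_Z(v)\ge2$.
If $\ell_Z(v)\le3$, then the neighbors of $v$ in $G-Z$ form a path $u_1\dots u_k$ with $k\ge2$ such that:
\begin{enumerate}
\item[(a)] each $vu_iu_{i+1}$ bounds a bounded face, and $vu_1$, $vu_k$ are the only outer edges of $G-Z$ at $v$;
\item[(b)] $\ell_Z(u_i)\ge7-\ell_Z(v)$ for $1<i<k$.
\end{enumerate}
\end{claim}
\begin{proof}
We may assume $\ell_Z(v)\le3$. Then $v$ is outer in $G$ or adjacent to $Z$, so $Z\cup\{v\}$ is anchored.
We have $d(Z\cup\{v\})=2-\ell_Z(v)\ge-1$.
By Claim \ref{cl:small}, $\ell_Z(v)\ge2$ and both $G-Z$ and $G-Z-v$ are connected.
As $P/Z$ is irreducible, $v$ has at least two neighbors in $G-Z$.
It is an outer vertex of $G-Z$ and not a cut vertex.
So exactly one angle at $v$ belongs to the outer face, and the other angles belong to triangles. This proves (a).

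Suppose that $1<i<k$ and $\ell_Z(v)+\ell_Z(u_i)\le6$.
Then $u_i$ is deficient in $P/Z$, so it is outer in $G-Z$.
The edge $vu_i$, closed up by an arc through the outer face, separates $u_{i-1}$ from $u_{i+1}$.
Hence $G-Z-v-u_i$ is disconnected.
But $Z\cup\{v,u_i\}$ is anchored and
\[
  d(Z\cup\{v,u_i\})=5-\ell_Z(v)-\ell_Z(u_i)\ge-1,
\]
contrary to Claim \ref{cl:small}(b).
\end{proof}

We call this path the \emph{link} of $v$ in $G-Z$.

\medskip\noindent\textbf{Finding a configuration.}
By Claim \ref{cl:link}, $\ell\ge2$ everywhere. Let $X$ be the set of vertices of capacity 2.
This set is anchored, and it is independent by Claim \ref{cl:small}(a).
So $X\neq V$, and $P/X$ is an irreducible patch.
By \eqref{eq:two}, some vertex $q\notin X$ has $\ell_X(q)\le2$.
Choose a set $T$ of exactly $\ell(q)-2$ neighbors of $q$ in $X$, and put $Y=T\cup\{q\}$.
Then $1\le|T|\le3$. The set $Y$ and all subsets of $T$ are tight.

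Consider any $p\in T$, and let $Z=T\setminus\{p\}$.
Then $p$ has no neighbor in $Z$, and $\ell_Z(p)=2$, $\ell_Z(q)=3$.
By Claim \ref{cl:link}, the internal vertices of the link of $p$ in $G-Z$ have capacity 5 and no neighbor in $Z$.
In particular, $q$ is an end of the link.
By Claim \ref{cl:small}(c) applied to $\{p\}$, there is at most one internal vertex.
So the link is either $y_p\,q$ or $y_p\,z_p\,q$ for some vertices $y_p,z_p\notin Y$.

\medskip\noindent\textbf{Reducing the configuration.}
In each of the cases below we fix $p\in T$ and put $Z=T\setminus\{p\}$ and $y=y_p$.
We transform $P/Z$ into a pair
\[
   P'=(G-W,\ell'),\qquad \ell'=\ell_W+t,
\]
where $W\supseteq Y$ and $t\ge0$.
We use three kinds of steps: detaching a vertex (Lemma \ref{lem:aug}), deleting a vertex whose degree is smaller than its capacity, and \emph{coloring} a set $A$.
The last one means passing from the current pair $P_0$ to $P_0/A$ when $P_0[A]$ is feasible.
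If the result of any such step is feasible, then so is its input.
Since $P/Z$ is not feasible, neither is $P'$.
Below, $\one_v$ is the indicator function of a vertex $v$.

\smallskip\noindent\emph{Case 1: some $p\in T$ has degree 2.}
Detach $q$ from $\{p\}$ at cost 2, which leaves $q$ with capacity 1.
Now $p$ has degree 1, so delete it. Then color $\{q\}$. This gives
\[
   W=Y,\qquad t=\one_y,\qquad d(W)=0.
\]

In the remaining cases all vertices of $T$ have degree 3.
The vertices $z_p$, $p\in T$, are then distinct, with $\ell(z_p)=5$ and $\ell_T(z_p)=4$.
Since $\ell_T(q)=2$, the internal vertices of the link of $q$ in $G-T$ satisfy $\ell_T=5$.
Hence every $z_p$ is an end of this link.
Fix $p\in T$ and write the link as $z_1\dots z_k$ with $z_1=z_p$.

By Claim \ref{cl:small}(c), $\nu(Y)\le|T|+1$.
So apart from the vertices $z_{p'}$, $p'\in T$, at most one neighbor of $Y$ has capacity 5. It follows that $k\le3$.
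If $k=3$, then this neighbor is $z_2$. In that case either $\ell(z_3)\le4$ or $z_3=z_{p'}$ for some $p'\in Z$, and so $\ell_Z(z_3)\le4$.
Also, $y$ is not adjacent to $q$. Otherwise $z_1$ would lie inside the triangle $pqy$, contrary to Lemma \ref{lem:warm}.
In $G-Z$ we have $N(p)=\{y,z_1,q\}$ and $N(q)=\{p,z_1,\dots,z_k\}$.

\smallskip\noindent\emph{Case 2: $k=2$.}
Detach $z_1$ from $\{p,q\}$ at cost 3, which leaves $z_1$ with capacity 2.
Now $q$ has degree 2 and capacity 3, so delete it.
Then $p$ has degree 1, so delete it too. Finally color $\{z_1\}$. This gives
\[
   W=Y\cup\{z_1\},\qquad t=\one_y+\one_{z_2},\qquad d(W)=-1.
\]

\noindent\emph{Case 3: $k=3$.}
Detach $z_1$ from $\{p,q\}$ at cost 3, and $z_2$ from $\{q,z_3\}$ at cost 4.
Again $q$ has degree 2, so we can delete $q$ and then $p$.
The edge $z_1z_2$ with capacities 2 and 1 is feasible, so color $\{z_1,z_2\}$. This gives
\[
   W=Y\cup\{z_1,z_2\},\qquad t=\one_y+2\cdot\one_{z_3},\qquad d(W)=-2.
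\]

In all three cases $W$ is anchored, $|W|\le6$, the function $t$ is supported on neighbors of $W$, and $\ell_W\le\ell'\le\ell$.
Thus $P'$ is a triangulated patch.
Writing $t(A)=\sum_{v\in A}t(v)$, we have
\begin{equation}\label{eq:gain}
   d(W)+t(V\setminus W)=1.
\end{equation}

We also have $\ell'\ge1$. In Cases 1 and 2 this follows from $\ell_Y\ge2$.
In Case 3, a vertex $v$ with $\ell'(v)\le0$ would be a neighbor of $z_1$ with $v\ne y$ and $\ell_Y(v)=2$.
Now $\ell_Y(z_1)=3$, and $z_1y$, $z_1z_2$ are distinct outer edges of $G-Y$.
So $v$ would be an internal vertex of the link of $z_1$ in $G-Y$, contrary to Claim \ref{cl:link}(b).

\medskip\noindent\textbf{Counting.}
By Fact \ref{fact:core}, there is $K\subseteq V\setminus W$ such that $P'[K]$ is irreducible and $P'/K$ is feasible.
Let $R=V\setminus(W\cup K)$.

If $t$ vanished on a component $C$ of $G[R]$, then $P/(V\setminus C)=(P'/K)[C]$ would be feasible, which is impossible.
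So every component of $G[R]$ contains a neighbor of $W$, and $R$ is anchored in $G-W$.
Therefore $P'[K]$ is a triangulated patch.
It has at least two vertices because $\ell'\ge1$. By the minimality of $P$,
\[
   \sigma(P'[K])\ge5/2.
\]

By \eqref{eq:two}, every component of $G[K]$ contains a vertex that is deficient in $P'$.
Such a vertex is outer in $G$ or adjacent to $W$. So $W\cup K$ is anchored in $G$.
Put $P''=P/(W\cup K)$. If $R\ne\emptyset$, this is an irreducible triangulated patch smaller than $P$. If $R=\emptyset$, then $\sigma(P'')=0$.

By \eqref{eq:add} and $\ell'\le\ell$,
\begin{align*}
   d(P)&=d(W)+t(K)+d(P'[K])+d(P''),\\
   b(P)&\le|W|+b(P'[K])+b(P'').
\end{align*}
Consequently
\[
   \sigma(P)\ge\frac52-\frac38+\big(d(W)+t(K)+\sigma(P'')\big).
\]
We check that the expression in parentheses is at least $1/2$.
\begin{itemize}
\item If $R=\emptyset$, it equals 1 by \eqref{eq:gain}.
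\item If $|R|\ge2$, it is at least $-2+5/2$.
\item If $|R|=1$, then $d(W)+t(K)\ge-1$. This is clear in Cases 1 and 2. In Case 3, one of the distinct vertices $y,z_3$ belongs to $K$. So the expression is at least $-1+31/16$.
\end{itemize}
Thus $\sigma(P)>5/2$, a contradiction.
\end{proof}

We will use the proposition in the following form.

\begin{thm}\label{thm:disk}
Let $G=(V,E)$ be a plane graph and let $S$ be a set of outer vertices.
If $(G,5)/S$ is irreducible, then $|V\setminus S|\le240|S|$.
\end{thm}
\begin{proof}
The pair $(G,5)/S$ is a patch.
Suppose that a bounded face of $G-S$ is not bounded by a triangle.
Then it is incident with at least four vertices. Two of them are nonadjacent, since $K_4$ is not outerplanar, and we join them inside that face.
Repeating this, we get a plane graph $G^+\supseteq G$ for which $P=(G^+,5)/S$ is an irreducible triangulated patch.

Let $n=|V\setminus S|$. Then $d(P)+3n$ is the number of edges of $G^+$ with an end outside $S$, which is at most $3(n+|S|)$.
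By Proposition \ref{prop:main} and the remark preceding it, $\sigma(P)>0$. Hence $n/80\le d(P)\le3|S|$.
\end{proof}

\section{Alon-Tarsi numbers of graphs on surfaces}\label{sec:surf}

That a linear bound in the disk forces logarithmic edge-width is one of the insights of \cite{PThyp}.
We give a short direct argument for our setting, using standard facts about embeddings from \cite{MT}.

Call a graph $G$ \emph{irreducible} if $(G,5)$ is irreducible. By Theorem \ref{thm:zhu}, such a graph is not planar.

\begin{lem}\label{lem:ball}
Let $G$ be an irreducible graph embedded in a surface with edge-width at least $2r+2$.
Then every ball of radius $r$ in $G$ has at least $2^{r/240}$ vertices.
\end{lem}
\begin{proof}
Let $B_i$ be the set of vertices at distance at most $i$ from a fixed vertex, and let $1\le i\le r$.
The fundamental cycles of a breadth-first search tree of $G[B_i]$ have length at most $2i+1$, so they are contractible.
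Hence all cycles of $G[B_i]$ are contractible, and $G[B_i]$ lies in a disk.
Regard it as a plane graph in this disk. Let $G_i$ consist of $G[B_i]$ and everything drawn in its bounded faces.

Let $S$ be the set of outer vertices of $G_i$ that lie in $B_i\setminus B_{i-1}$.
For each vertex of $G_i-S$, all its edges in $G$ belong to $G_i$.
So $(G_i,5)/S$ has the form $(G,5)/Y$, and it is irreducible.
It contains $B_{i-1}$, so Theorem \ref{thm:disk} gives $|B_{i-1}|\le240\,|B_i\setminus B_{i-1}|$.
Therefore $|B_r|\ge(1+1/240)^r\ge2^{r/240}$.
\end{proof}

\begin{prop}\label{prop:size}
Let $G$ be an irreducible graph embedded in a surface of Euler genus $g$ with edge-width at least $12002$.
Then $G$ has fewer than $2^{25}g$ vertices.
\end{prop}
\begin{proof}
Take a regular neighborhood of each component of $G$ and cap its boundary curves with disks.
This gives cellular embeddings of the components in surfaces whose Euler genera add up to at most $g$.
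Contractible cycles stay contractible, so the edge-width does not decrease.
We may therefore assume that $G$ is connected and cellularly embedded. Then $g\ge1$. Let $n$ be the number of vertices of $G$.

Put $r=6000$. Let $M$ be a maximal set of vertices at pairwise distance greater than $2r$, and let $m=|M|$.
The balls of radius $r$ around these vertices are disjoint, so $m\le n/2^{25}$ by Lemma \ref{lem:ball}.
Join every vertex outside $M$ to a neighbor that is closer to $M$.
We get a spanning forest $F$ with $m$ components, rooted at $M$ and of depth at most $2r$.

Add $m-1$ edges to $F$ to obtain a spanning tree.
The duals of the edges outside this tree contain a spanning tree of the dual graph.
By Euler's formula, exactly $g$ edges belong to neither of the two trees, and we add them as well.
The resulting subgraph has a single face, which is an open disk (this is the tree-cotree decomposition \cite{Epp}).
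Repeatedly delete vertices of degree 1 from it. This leaves a subgraph $\Gamma$ of minimum degree at least 2 whose complement is still an open disk.

Every edge of $\Gamma$ is one of the $m-1+g$ added edges, or lies on the path in $F$ from an end of an added edge to its root.
Thus
\[
   |V(\Gamma)|\le|E(\Gamma)|\le(4r+1)(m+g).
\]
Cut the surface along $\Gamma$. Then $G$ becomes a plane graph $\widetilde G$ whose outer cycle has a vertex set $S$ of size $2|E(\Gamma)|$.
Moreover, $(\widetilde G,5)/S=(G,5)/V(\Gamma)$, and this pair is irreducible or has no vertices.
By Theorem \ref{thm:disk},
\[
   n\le|V(\Gamma)|+480|E(\Gamma)|\le481\cdot24001\cdot(m+g)<2^{24}(m+g)\le\frac n2+2^{24}g.\qedhere
\]
\end{proof}

We can now derive the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(G,5)$ is not feasible. By Fact \ref{fact:core}, $G$ has an irreducible subgraph $H$.
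Let $r=6000+\lceil240\log_2g\rceil$. The edge-width of $H$ is at least $2r+2$.
By Lemma \ref{lem:ball}, $H$ has at least $2^{r/240}\ge2^{25}g$ vertices.
This contradicts Proposition \ref{prop:size}.
The statement on online choosability follows from \cite{Schauz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Taking subgraphs does not increase the Alon-Tarsi number.
Conversely, if $\AT(G)\ge6$, then $G$ has an irreducible subgraph $H$ by Fact \ref{fact:core}.
We have $\AT(H)\ge6$, and $H$ has fewer than $2^{25}g$ vertices by Proposition \ref{prop:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delete}]
For $g=0$ this is Theorem \ref{thm:zhu}.
Let $c=2^{25}$. We show by induction that $c(2g-1)$ deletions suffice for every graph $G$ embedded in a surface of Euler genus $g\ge1$.
We may assume that $(G,5)$ is not feasible.

Suppose first that the edge-width is at least $12002$. Take $K$ from Fact \ref{fact:core}.
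Then $|K|<cg$ by Proposition \ref{prop:size}. Since $(G,5)/K$ is feasible, $\AT(G-K)\le5$.

Otherwise there is a noncontractible cycle with fewer than $c$ vertices.
Delete these vertices, cut the surface along the cycle, and cap the holes.
The rest of $G$ is now embedded either in one surface of Euler genus at most $g-1$, or in two surfaces with positive Euler genera adding up to $g$.
By induction, at most $c(2g-2)$ further deletions are needed in either case.
\end{proof}

\section{Final thoughts}\label{sec:final}
Theorems \ref{thm:main} and \ref{thm:delete} are optimal up to the constants.
Theorem \ref{thm:small} falls short of the natural statement, which would have no assumption on the edge-width.
That statement would imply that each surface admits only finitely many subgraph-minimal graphs with Alon-Tarsi number at least 6.
The analogous statement for list coloring is a theorem of Postle and Thomas \cite{PThyp}. We have neither proved nor refuted it for the Alon-Tarsi number.

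The difficulty lies in long cylinders of bounded circumference, about which a bound in the disk says nothing.
The natural next step is a version of Theorem \ref{thm:zhu2} with two faces.
Is there a constant $D$ such that a plane pair is feasible whenever it has capacity 3 on two faces at distance at least $D$ and capacity 5 elsewhere?

Our proof uses the polynomial in an essential way, through the triangle case of Lemma \ref{lem:aug}.
It therefore does not show that logarithmic edge-width implies weak 4-degeneracy, and it would be interesting to know whether this holds.

\end{document}
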